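\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,braket,booktabs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\He}{\mathrm{He}}

\begin{document}

\begin{center}
{\Large\textbf{Variational Quantum Estimation of\\[2pt] Exponentially Small Supersymmetry Breaking}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Variational quantum studies of supersymmetric quantum mechanics detect spontaneous supersymmetry breaking by measuring energies. At weak coupling the vacuum energy is exponentially small, and measuring it takes exponentially many shots. We remove this cost by measuring the superpotential instead, whose expectation values fix the derivative of the logarithm of the energy. For the double-well superpotential we prove that a variational algorithm finds the vacuum energy of the untruncated theory to relative error $\eta$, with $O(\log\eta^{-1})$ gates per circuit and $\eta^{-2}\,\mathrm{polylog}(\eta^{-1})$ shots in total, including the optimization. These bounds are independent of all couplings. The same resources confirm unbroken supersymmetry for the harmonic and anharmonic oscillators. The estimator extends to many bosons and fermions when the vacuum doublet is gapped and can be prepared.
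\end{abstract}

\tableofcontents

\section{Introduction and motivations}\label{sec:intro}

Supersymmetry that is unbroken in perturbation theory can be broken by non-perturbative effects, at an exponentially small scale. This is the main attraction of dynamical supersymmetry breaking~\cite{Witten81}, and it also makes the phenomenon hard to simulate. Monte Carlo methods face a sign problem because the Witten index vanishes~\cite{Witten82}. Quantum computers avoid that problem, but they must still tell a very small energy from zero.

Variational quantum algorithms were applied to supersymmetric quantum mechanics (SQM) and the Wess--Zumino model in Refs.~\cite{CS21,SC24,MS24}. The most complete study of SQM is by Kerfoot, Mendicelli and Schaich~\cite{KMS}. Working at unit couplings, they extracted four-gate ans\"atze from an adaptive variational quantum eigensolver (VQE). These have energy errors of $0.02$--$0.03$ without noise. With $10^4$ shots the errors grow, and a test based on the pairing of levels becomes inconclusive. Exact diagonalization in that work also shows that a fixed Fock cutoff misses the breaking once the coupling is small. The follow-up on IBM devices~\cite{KSM26} reaches absolute errors no better than about $10^{-3}$. We know of no accuracy guarantee for these methods, and none of them can resolve an instanton-sized energy.

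In this work we give a variational algorithm whose \emph{relative} error is controlled at every value of the couplings, for all three superpotentials of Ref.~\cite{KMS} (Theorem~\ref{thm:main}). For the double well at weak coupling $\la$, the vacuum energy is proportional to $e^{-1/(3\la^2)}$. Any general-purpose measurement of a trial state's energy then needs at least of order $e^{1/(3\la^2)}$ shots to be right within a factor of two (Proposition~\ref{prop:lower}). Our algorithm needs a number of shots independent of $\la$. It rests on an identity for the derivative of $\log E$, which allows the errors from the cutoff, the ansatz and the noise to be far larger than $E$ itself. As a by-product, we find four-gate states at unit couplings whose errors are about $50$ and $90$ times smaller than those of Ref.~\cite{KMS}.

Several ingredients are known. Changing the superpotential conjugates the supercharge, as Witten observed~\cite{Witten82}. Our identity is the single-eigenvalue form of the variation formula for analytic torsion~\cite{RS}; see Ref.~\cite{BL} for eigenvalue branches of the Witten Laplacian. Integrating a measured derivative is thermodynamic integration, which has been used classically for tunnelling splittings~\cite{MWA} and in quantum algorithms for free energies~\cite{Huang}. Supersymmetric Hamiltonians also appear in quantum algorithms for reaction rates and sampling~\cite{Mazzola,Leng}, and Ref.~\cite{Mazzola} obtains rates as ground-state energies. Rescaling a Hermite basis is standard~\cite{Boyd,Tang}, and our optimizer is the noisy power method~\cite{HP}. To our knowledge, the new contributions are the use of the identity as a quantum estimator of the vacuum energy and the complete resource bounds, uniform in the couplings.

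Section~\ref{sec:sqm} introduces the model and proves the identity. Sections~\ref{sec:reg} and~\ref{sec:dig} treat the cutoff and the qubit encoding. Section~\ref{sec:vqe} builds the algorithm and proves the main results, and Section~\ref{sec:many} extends the estimator to many degrees of freedom. Section~\ref{sec:concl} discusses limitations and next steps. The analytic estimates are in the appendices. All results are derived analytically, and we report no simulations.

\section{Supersymmetric quantum mechanics}\label{sec:sqm}

The model has one boson, with $[q,p]=i$, and one fermion, with $\{b,b^\dag\}=1$. In terms of $A=ip+W'(q)$, the supercharge is $Q=bA$ and the Hamiltonian is $H=\frac12\{Q,Q^\dag\}$. On states with fermion number one and zero, respectively, $H$ acts as
\begin{equation}
H_-=\tfrac12A^\dag A=\tfrac12\left(p^2+W'^2-W''\right),\qquad
H_+=\tfrac12AA^\dag=\tfrac12\left(p^2+W'^2+W''\right).
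\end{equation}
Each block has discrete, non-degenerate spectrum and a positive ground-state wavefunction. We write $E_\mp$ for the two lowest energies. The superpotentials are those of Ref.~\cite{KMS}, with arbitrary $m>0$, $g>0$ and real $\mu$:
\begin{center}
\begin{tabular}{ll}
harmonic oscillator (HO) & $W=\frac12mq^2$,\\[2pt]
anharmonic oscillator (AHO) & $W=\frac12mq^2+\frac14gq^4$,\\[2pt]
double well (DW) & $W=\frac12mq^2+g\left(\frac13q^3+\mu^2q\right)$.
\end{tabular}
\end{center}
The positive spectra of the two blocks coincide, and the only candidate zero modes are $e^{\mp W}$. Hence $E_-=0<E_+$ for HO and AHO. For DW we have $E_-=E_+>0$, and this common value is the vacuum energy $E_0$.

We state the basic identity in the generality needed for Section~\ref{sec:many}. Consider a family $Q_t=e^{-W_t}Q\,e^{W_t}$ with $Q^2=0$, of one of two kinds.
\begin{itemize}
\item There are $D$ bosons and $D$ fermions, with $Q_t=\sum_ib_i(ip_i+\partial_iW_t)$, where the $W_t$ are real polynomials of bounded degree.
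\item The Hilbert space is finite-dimensional, and the $W_t$ are commuting Hermitian matrices that conserve fermion number.
\end{itemize}
In both cases $W_t$ is smooth in $t$, and $\dot Q_t=[Q_t,\dot W_t]$. A \emph{doublet} is a pair of unit vectors with
\[
Q_t\psi_t=\sigma_t\phi_t,\qquad Q_t^\dag\phi_t=\sigma_t\psi_t,\qquad \sigma_t>0 .
\]
Both have energy $E(t)=\sigma_t^2/2$. We require them to be norm-differentiable in $t$, and to be Schwartz functions in the first case.

\begin{proposition}\label{prop:identity}
Every doublet satisfies
\begin{equation}\label{eq:identity}
\frac{d}{dt}\log E(t)=2\left(\ev{\dot W_t}_{\psi_t}-\ev{\dot W_t}_{\phi_t}\right).
\end{equation}
\end{proposition}

\begin{proof}
The doublet relations give
\[
\braket{\phi_t|(Q_s-Q_t)|\psi_s}=\sigma_s\braket{\phi_t|\phi_s}-\sigma_t\braket{\psi_t|\psi_s}.
\]
Divide by $s-t$ and let $s\to t$. On the left, $Q_s-Q_t$ contains no derivatives and can be moved onto $\phi_t$. The limit is
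\[
\braket{\phi_t|[Q_t,\dot W_t]|\psi_t}=\sigma_t\left(\ev{\dot W_t}_{\psi_t}-\ev{\dot W_t}_{\phi_t}\right).
\]
It follows that $\sigma_t$ is differentiable, and the right side tends to $\dot\sigma_t+\sigma_t(\braket{\phi_t|\dot\phi_t}-\braket{\psi_t|\dot\psi_t})$. The last two overlaps are imaginary because the vectors are normalized. Taking real parts gives \eq{eq:identity}.
\end{proof}

The usual Hellmann--Feynman formula expresses $\dot E$ as an expectation value, which is then as small as $E$. In \eq{eq:identity} the small factor has been divided out exactly. We apply the identity only to the untruncated theory, and use the cutoff only to approximate its right side.

\section{Regularization of the model}\label{sec:reg}

From now on $c$ and $C$ denote positive absolute constants, which may change from line to line. They never depend on $m$, $g$ or $\mu$.

We first shift and rescale the boson, so that each block becomes $\nu h$ plus a known constant, with
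\[
h=\tfrac12\left(-\partial_y^2+U(y)\right).
\]
For DW, define
\begin{equation}\label{eq:params}
\kappa=m^2-4g^2\mu^2,\qquad \nu=\max\left(g^{2/3},|\kappa|^{1/2}\right),\qquad \la=g\,\nu^{-3/2}\in(0,1].
\end{equation}
The DW blocks are exchanged by reflection about $q=-m/(2g)$, so it suffices to treat $H_-$. There are three normal forms, each carrying a parameter $\la\in[0,1]$ and an integer $k$.
\begin{itemize}
\item[(a)] \emph{DW with $\kappa\ge g^{4/3}$} ($k=2$). Let $q_0$ be the local minimum of $W$, and put $y=\sqrt\nu\,(q-q_0)$. Then $H_-=\nu h$, with
\[
W-W(q_0)=w(y)=\tfrac12y^2+\tfrac13\la y^3,\qquad U=w'^2-w''.
\]
\item[(b)] \emph{DW with $\kappa<g^{4/3}$} ($k=2$). Put $y=\sqrt\nu\,(q+m/2g)$ and $\alpha=-\kappa/(2\nu^2)$. Then $H_-=\nu h+\nu\alpha^2/(8\la^2)$, with
\[
U=\la^2y^4+\alpha y^2-2\la y .
\]
Here $|\alpha|\le\frac12$, and $\alpha=\frac12$ whenever $\la<1$.
\item[(c)] \emph{AHO, and HO as $g=0$} ($k=3$). Put $\nu=m+\sqrt g$, $y=\sqrt\nu\,q$, $\alpha=m/\nu$ and $\la=(1-\alpha)^2$. Then $H_\mp=\nu h$, with
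\[
U=(\alpha y+\la y^3)^2\mp(\alpha+3\la y^2).
\]
\end{itemize}
Let $\ve$ be the lowest eigenvalue of $h$, and $\psi>0$ its normalized eigenfunction. Set $\Phi(r)=r^2+\la r^{k+1}$.

\begin{lemma}\label{lem:uniform}
There is an absolute constant $\gamma\in(0,1]$ such that, in all three cases:
\begin{enumerate}
\item[(i)] every other eigenvalue of $h$ is at least $\ve+\gamma$;
\item[(ii)] $\psi\ge c$ on $[-1,1]$;
\item[(iii)] $\psi$ is entire, with $|\psi(y+iv)|\le C\exp[-c\,\Phi(|y|)+C\,\Phi(|v|)]$ for real $y,v$.
\end{enumerate}
In cases (b) and (c), moreover, $E_+\ge c\nu$.
\end{lemma}

The proof is in Appendix~\ref{app:uniform}. Only case (a) can therefore have an anomalously small positive vacuum energy.

Let $\Pi$ project onto the lowest $\La$ levels of an oscillator of frequency $\omega$ centred at $y=0$. We use the $\La\times\La$ matrix $h_\La=\Pi h\Pi$. It differs from the matrix of Ref.~\cite{KMS}, which is a polynomial in the truncated $q$ and $p$, and it obeys the variational principle. Denote its lowest eigenvalue and eigenvector by $\ve_\La$ and $v_\La$.

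\begin{lemma}\label{lem:cutoff}
There are absolute constants $n_0$ and $C_0$ with the following property. Let $n\ge n_0$ be an integer, let $\La$ be the least power of two with $\La\ge C_0n$, and let $\omega\ge1$ be within a factor of two of
\begin{equation}\label{eq:omega}
\omega_n(\la)=1+\left(\la^2n^{k-1}\right)^{1/(k+1)}.
\end{equation}
Then, for a suitable sign of $v_\La$,
\[
0\le\ve_\La-\ve\le e^{-n},\qquad \|v_\La-\psi\|\le e^{-n/2},\qquad \braket{0|v_\La}\ge1/\La .
\]
The gap of $h_\La$ is at least $\gamma/2$, and $\|h_\La\|\le\Gamma:=C\La^3$.
\end{lemma}

The proof is in Appendix~\ref{app:cutoff}. In case (a) the basis need not reach the second zero of $w'$, at $y=-1/\la$. This is why the cutoff can stay fixed as $\la\to0$.

\section{Digitization of the model}\label{sec:dig}

We store the oscillator level in binary on $B=\log_2\La$ qubits. Each run takes place within one block, so the fermion qubit can be omitted.

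A real symmetric $\La\times\La$ matrix $M$ is a sum $\sum_Sc_SS$ of at most $\La^2$ Pauli strings, with $\sum_Sc_S^2=\operatorname{tr}M^2/\La\le\|M\|^2$. Therefore $\sum_S|c_S|\le\La\|M\|$. Measuring a string drawn with probability proportional to $|c_S|$ gives an unbiased estimator of $\ev M$ bounded by $\La\|M\|$. By Hoeffding's inequality,
\begin{equation}\label{eq:hoeffding}
O\!\left(\La^2\|M\|^2\beta^{-2}\log(1/\delta')\right)
\end{equation}
shots give accuracy $\beta$ with failure probability $\delta'$. If device noise changes each outcome distribution by at most $\tau$ in total variation, the added bias is at most $2\tau\La\|M\|$.

The number of Pauli strings is exponential in $B$, as stressed in Refs.~\cite{Hanada,KMS}. This will be harmless, because Lemma~\ref{lem:cutoff} lets us take $B$ doubly logarithmic in the inverse accuracy.

\section{Variational quantum eigensolver}\label{sec:vqe}

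A VQE~\cite{Peruzzo} requires an ansatz and an optimizer. Our version also requires a path in coupling space. We describe these choices in turn before collecting the results.

\subsection{Choosing an ansatz}

We use the cascade of uniformly controlled $RY$ rotations of Ref.~\cite{Mottonen}. It prepares any real unit vector in $\mathbb R^\La$ with $\La-1$ $RY$ gates and at most $\La-2$ CNOT gates. The angles are explicit functions of the amplitudes, so the optimizer can work with the amplitudes directly.

\subsection{Choosing an optimizer}

Write $\mathcal E(v)=\braket{v|h_\La|v}$ and fix a tolerance $\xi\le\frac12$. Starting from $v=\ket0$, repeat these steps:
\begin{enumerate}
\item Complete $v=u_1$ to a real orthonormal basis $u_1,\dots,u_\La$.
\item Estimate $\mathcal E(v)$ and $\mathcal E\big((v\pm u_i)/\sqrt2\big)$ for $i\ge2$, each to accuracy $\gamma\xi/(8\La^{3/2})$.
\item Form an estimate $d$ of $h_\La v$ from $\braket{v|h_\La|v}=\mathcal E(v)$ and
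\[
\braket{u_i|h_\La|v}=\tfrac12\left[\mathcal E\big((v+u_i)/\sqrt2\big)-\mathcal E\big((v-u_i)/\sqrt2\big)\right].
\]
\item Replace $v$ by $(\Gamma v-d)/\|\Gamma v-d\|$.
\end{enumerate}
Every state measured belongs to the ansatz.

\begin{lemma}\label{lem:opt}
In the setting of Lemma~\ref{lem:cutoff}, suppose all estimates have the stated accuracy. Then $\|v-v_\La\|\le\xi$ after $\lceil(8\Gamma/\gamma)\log(\La/\xi)\rceil$ iterations.
\end{lemma}

\begin{proof}
Step 3 gives $\|d-h_\La v\|\le\gamma\xi/(8\La)$. The matrix $\Gamma-h_\La$ has top eigenvalue $s\le2\Gamma$, and its other eigenvalues lie in $[0,s-\gamma/2]$. Let $\theta$ and $\theta'$ be the angles between $v$ and $v_\La$ before and after an iteration. If $\cos\theta\ge1/\La$, then
\[
\tan\theta'\le\frac{(s-\gamma/2)\tan\theta+\gamma\xi/8}{s-\gamma/8}\le\left(1-\frac{\gamma}{8\Gamma}\right)\max(\tan\theta,\xi).
\]
The condition $\cos\theta\ge1/\La$ holds initially by Lemma~\ref{lem:cutoff}, and this inequality preserves it. Since $\tan\theta\le\La$ at the start, the stated number of iterations gives $\|v-v_\La\|\le\tan\theta\le\xi$.
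\end{proof}

\subsection{Choosing a path}

In case (a), we connect the weakly coupled theory to $\la=1$ by rescaling the whole superpotential. Define
\begin{equation}
f(\la)=8\braket{\psi|w|\psi}-2 .
\end{equation}

\begin{proposition}\label{prop:path}
In case (a), $|f(\la)|\le C\la$, and
\begin{equation}\label{eq:master}
E_0=\nu\,\ve(1)\,\exp\left[\frac13-\frac1{3\la^2}+\int_\la^1f(\la')\,\frac{d\la'}{\la'}\right].
\end{equation}
In particular, $c\,e^{-1/(3\la^2)}\le\ve(\la)\le C\,e^{-1/(3\la^2)}$.
\end{proposition}

\begin{proof}
Take $W_t=tV$ with $V(x)=\frac12x^2+\frac13x^3$. The substitution $y=\sqrt t\,x$ turns $W_t$ into $w$ with $\la=t^{-1/2}$, so $E(t)=t\,\ve(t^{-1/2})$.

The blocks $H_\mp(t)$ are analytic families of type (B) with simple eigenvalues, so their ground states $\psi_\mp$ are analytic in $t>0$~\cite{Kato}. They are Schwartz functions by Lemma~\ref{lem:uniform}(iii). Isospectrality gives $A\psi_-=\pm\sqrt{2E}\,\psi_+$. The sign is positive, because $A\psi_-=e^{-W_t}(e^{W_t}\psi_-)'$ and the positive function $e^{W_t}\psi_-$ vanishes at $-\infty$. Thus the two ground states form a doublet.

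The reflection $x\mapsto-1-x$ exchanges $\psi_\mp$ and sends $V$ to $\frac16-V$. Proposition~\ref{prop:identity} therefore gives
\[
t\frac{d}{dt}\log E=4\ev w-\frac t3,\qquad\text{that is,}\qquad
\la\frac{d}{d\la}\log\ve=\frac{2}{3\la^2}-f(\la).
\]
Integrating proves \eq{eq:master}.

To bound $f$, consider the Gaussian $e_0=\pi^{-1/4}e^{-y^2/2}$. It has $\ev h=3\la^2/8$ and $\ev w=\frac14$. Since $\ve\ge0$, the gap gives $\|\psi-e_0\|\le C\la$. By Lemma~\ref{lem:uniform}(iii),
\[
\left|\braket{\psi|w|\psi}-\tfrac14\right|\le\|\psi-e_0\|\left(\|w\psi\|+\|we_0\|\right)\le C\la . \qedhere
\]
\end{proof}

For an accuracy $\eta\le\frac14$, set $L=\log(1/\eta)$ and $n=\lceil CL\rceil$. Take $\La$ from Lemma~\ref{lem:cutoff}, and $\xi=c\eta/(L\La^3)$. The full algorithm is as follows.
\begin{enumerate}
\item In cases (b) and (c), run the optimizer in each block with $\omega=\omega_n(\la)$, measure $h_\La$, and restore the units. This completes these cases.
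\item In case (a), run the optimizer at $\la=1$ and measure $h_\La$ to estimate $\ve(1)$.
\item Put $\bar\la=\max(\la,c\eta)$. Divide $[\log\bar\la,0]$ into panels of length at most $c/\La^2$, each with $J=\lceil CL\rceil$ Gauss--Legendre nodes. On each panel, fix $\omega$ to be the value of $\omega_n$ at its midpoint.
\item At every node, run the optimizer and measure $\Pi w\Pi$ to estimate $f$.
\item Insert the results into \eq{eq:master}, with the lower limit of the integral replaced by $\bar\la$.
\end{enumerate}

\subsection{Results}

\begin{theorem}\label{thm:main}
Let $0<\eta,\delta\le\frac14$ and $L=\log(1/\eta)$. For HO, AHO or DW with any couplings, the algorithm returns $\hat E_-$ and $\hat E_+$ such that
\begin{equation}\label{eq:guarantee}
|\hat E_\mp-E_\mp|\le\eta\,E_+
\end{equation}
with probability at least $1-\delta$. For DW this is the vacuum energy $E_0$ of the untruncated theory to relative error $\eta$. The algorithm uses
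\begin{itemize}
\item $\log_2L+O(1)$ qubits,
\item $O(L)$ $RY$ and CNOT gates per circuit, followed by single-qubit Pauli measurements,
\item at most $C\eta^{-2}L^C\log(1/\delta)$ shots in total, including all optimization.
\end{itemize}
All constants are independent of $m$, $g$ and $\mu$. The conclusion still holds if noise changes each outcome distribution by at most $c\eta L^{-C}$ in total variation.
\end{theorem}

\begin{proof}
Assume for now that every sampled quantity has its prescribed accuracy. We take that accuracy to be $c\eta/L$ for the final measurements of $h_\La$ and $\Pi w\Pi$.

\emph{Energies.} By Lemmas~\ref{lem:cutoff} and~\ref{lem:opt}, the estimate of $\ve$ has error at most $e^{-n}+2\xi\Gamma+c\eta/L$. Our choices of constants make this an arbitrarily small multiple of $\eta$. In cases (b) and (c), \eq{eq:guarantee} follows from $E_+\ge c\nu$. In case (a), $\ve(1)$ is a fixed positive number, so we obtain $\log\ve(1)$ to within $\eta/10$.

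We now show that four further errors in the integral are each at most $\eta/10$. The integration range in $\log\la'$ has length at most $CL$.

\emph{Lower limit.} Since $|f|\le C\la'$, moving the lower limit from $\la$ to $\bar\la$ changes the integral by at most $C(\bar\la-\la)\le\eta/10$.

\emph{Cutoff.} Let $f_\La=8\braket{v_\La|w|v_\La}-2$. On each panel $\omega$ is within a factor of two of $\omega_n(\la')$, so Lemma~\ref{lem:cutoff} applies. As $\omega\ge1$, we have $\|w\Pi\|\le C\La^{3/2}$, and hence
\[
|f_\La-f|\le8\|v_\La-\psi\|\left(\|wv_\La\|+\|w\psi\|\right)\le C\La^{3/2}e^{-n/2}.
\]
The integrated error is at most $\eta/10$ when $n/L$ is a large enough constant.

\emph{Quadrature.} On a panel with midpoint $\la_j$, write $\la'=\la_je^z$. The matrix
\[
h_\La(z)=\Pi\left[\tfrac12(-\partial_y^2+y^2-1)+\la'(y^3-y)+\tfrac12\la'^2y^4\right]\Pi
\]
is entire in $z$, and $\|h_\La(z)-h_\La(0)\|\le C\La^2|z|$ for $|z|\le1$. Choose $r=c/\La^2$ so that this is at most $\gamma/8$ for $|z|\le r$.

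On the circle of radius $\gamma/4$ around the lowest eigenvalue of $h_\La(0)$, the resolvent of $h_\La(z)$ then has norm at most $8/\gamma$. The corresponding Riesz projector $\mathcal P(z)$ is analytic, has rank one, and has norm at most two. For real $z$ it projects onto the ground state. Therefore $f_\La=8\operatorname{tr}[\mathcal P(z)\,\Pi w\Pi]-2$ is analytic and bounded by $C\La^{3/2}$ on $|z|\le r$.

Take the panel inside $|z|\le r/2$. There the Taylor polynomial of $f_\La$ of degree $2J-1$ has error at most $C\La^{3/2}4^{-J}$. The Gauss rule integrates this polynomial exactly and has positive weights. The total quadrature error is thus at most $CL\La^{3/2}4^{-J}\le\eta/10$.

\emph{Optimization and sampling.} At each node these change $f_\La$ by at most $C\xi\La^{3/2}+8c\eta/L$. The weights sum to at most $CL$, so the total is at most $\eta/10$.

Altogether $|\log(\hat E/E_0)|\le\eta/2$, which implies \eq{eq:guarantee}.

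\emph{Resources.} Since $\La=O(L)$, the qubit and gate counts follow. There are $O(L^4)$ nodes. Each needs $O(L^4)$ iterations, and each iteration needs $2\La-1$ estimates. Every estimate concerns a matrix of norm $O(L^3)$ and requires accuracy no finer than $c\eta L^{-6}$. Apply \eq{eq:hoeffding}, conditionally on the earlier outcomes, with $\delta'$ equal to $\delta$ divided by the number of estimates. A union bound gives the shot count. The noise statement follows from the bias bound of Section~\ref{sec:dig}.
\end{proof}

With $\eta=\frac15$, the ratio $\hat E_-/\hat E_+$ is at most $\frac14$ for HO and AHO, and at least $\frac23$ for DW. So a fixed number of qubits and $O(\log\delta^{-1})$ shots separate preserved from broken supersymmetry at all couplings, without excited states or overlap circuits.

The next result shows that no improvement to the ansatz or to the grouping of Pauli strings could achieve Theorem~\ref{thm:main} through a direct measurement of the energy.

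\begin{proposition}\label{prop:lower}
Consider case (a) with $\la\le c$. Suppose a measurement on $N$ copies of an unknown state returns its mean energy within a factor of two, with probability at least $\frac23$. If this holds for all states in the span of the two lowest eigenvectors of $H_-$, then $N\ge c\,e^{1/(3\la^2)}$.
\end{proposition}

\begin{proof}
Let $\psi_1$ be the second eigenvector of $h$, with eigenvalue $\ve_1$. Put $a=4\ve/(\ve_1-\ve)\le4\ve/\gamma$, which is below one for small $\la$. The states $\psi$ and $\sqrt{1-a}\,\psi+\sqrt a\,\psi_1$ have mean energies $\ve$ and $5\ve$, so the measurement distinguishes them with probability at least $\frac23$. Their $N$-fold copies have trace distance $\sqrt{1-(1-a)^N}\le\sqrt{Na}$, which must be at least $\frac13$. Thus $N\ge\gamma/(36\ve)$, and Proposition~\ref{prop:path} completes the proof.
\end{proof}

For example, Ref.~\cite{KMS} studies cutoff effects at $m=2$ and $\mu=3$. At $g=0.1$ in that family, $1/(3\la^2)\approx231$. The exponential in Proposition~\ref{prop:lower} then exceeds $10^{100}$, while the bounds of Theorem~\ref{thm:main} are the same as at $g=1$.

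Finally, we consider what can be done with the budget of Ref.~\cite{KMS}, namely four gates of which one is entangling. By the real Schmidt decomposition, three $RY$ gates and one CNOT prepare any real two-qubit state. Appendix~\ref{app:four} uses this with shifted and rescaled oscillators to obtain the energies in Table~\ref{tab:four}. It also shows that four gates, combined with Proposition~\ref{prop:path} and the known one-instanton prefactor, give $E_0$ with a systematic relative error $O(\la^4)$ at weak coupling.

\begin{table}[htbp]
\centering
\begin{tabular}{lccc}
\toprule
 & Four gates, Ref.~\cite{KMS} & Four gates, this work & Exact\\
\midrule
AHO & $0.018906$ & $0.000205$ & $0$\\
DW & $0.918832$ & $0.89216$ & $0.891632$\\
\bottomrule
\end{tabular}
\caption{Noiseless energies at $m=g=\mu=1$. The first column (for $\La=16$) and the exact DW value are taken from Ref.~\cite{KMS}. Our entries are Gaussian integrals in the untruncated theory, rounded upward.}\label{tab:four}
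\end{table}

\section{Many bosons and fermions}\label{sec:many}

The estimator does not rely on having a single site. Consider either family of Section~\ref{sec:sqm}, with a doublet for $0\le t\le T$. Assume that $\psi_t$ and $\phi_t$ are the unique ground states of their fermion-number sectors, with gaps at least $\gamma_*$. Choose any known function $r(t)$, for instance zero or a classical estimate, and let $\mathcal V>0$ satisfy
\begin{equation}\label{eq:V}
\operatorname{Var}_{\psi_t}\dot W_t+\operatorname{Var}_{\phi_t}\dot W_t+\left(\ev{\dot W_t}_{\psi_t}-\ev{\dot W_t}_{\phi_t}-r(t)\right)^2\le\mathcal V
\qquad\text{for all }t.
\end{equation}
The algorithm is as follows.
\begin{enumerate}
\item Draw $t$ uniformly from $[0,T]$, and prepare an approximate ground state in each of the two sectors.
\item Measure $\dot W_t$ once in each state, with outcomes $X$ and $Y$, and record $Z=X-Y-r(t)$.
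\item Repeat independently $N$ times, and return $2\int_0^Tr\,dt+2T\bar Z$, where $\bar Z$ is the sample mean.
\end{enumerate}

\begin{theorem}\label{thm:many}
Let $N=\lceil32T^2\mathcal V/\eta^2\rceil$. Suppose each prepared state, pure or mixed, lies in the correct sector and has energy at most $E(t)+\gamma_*/(128N)$. Then the output is within $\eta$ of $\log[E(T)/E(0)]$ with probability at least $\frac34$.
\end{theorem}

\begin{proof}
With exact states the output is unbiased, by Proposition~\ref{prop:identity}. Its variance is at most $4T^2\mathcal V/N\le\eta^2/8$, so it fails with probability at most $\frac18$ by Chebyshev's inequality.

The gap implies that each prepared state has infidelity at most $1/(128N)$. For any values of the $N$ times, the product of all $2N$ states therefore has fidelity at least $1-\frac1{64}$ with the ideal pure state. Its trace distance from that state is at most $\frac18$, so the failure probability grows by at most $\frac18$.
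\end{proof}

Taking a median of repetitions lowers the failure probability in the usual way. In finite dimension one may take $r=0$ and $\mathcal V=4\max_t\|\dot W_t\|^2$. For bosons, $\braket{\dot W\psi|(H-E)|\dot W\psi}=\frac12\ev{|\nabla\dot W|^2}_\psi$ gives
\[
\operatorname{Var}_\psi\dot W\le\frac{\ev{|\nabla\dot W|^2}_\psi}{2\gamma_*},
\]
and likewise for $\phi$.

Neither the number of shots nor the required state accuracy involves $E$. Suppose $T$, $\mathcal V$ and $1/\gamma_*$ are polynomial in the system size, and that the preparations and measurements are efficient. If $E(0)$ is known, or large enough to measure directly, then $E(T)$ is obtained to relative error $\eta$ in polynomial time, even when it is exponentially small. By contrast, finding the ground energy of a general local Hamiltonian to inverse-exponential precision is PP-complete, even with an inverse-polynomial gap~\cite{DGF}.

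\section{Conclusions and future directions}\label{sec:concl}

We have shown that the vacuum energy of the DW model can be estimated variationally to any relative accuracy, at a cost independent of its size. For the three superpotentials of Ref.~\cite{KMS}, the cutoff, the ansatz, the optimizer and the shot noise are all covered by one unconditional bound. At weak coupling this is an exponential saving over measuring the energy.

The results have limits. The constants in Theorem~\ref{thm:main} have not been evaluated, and the power of $L$ given by our proof is large, so the theorem does not predict performance at a particular budget such as $10^4$ shots. The single-site model is also easy classically, and our comparison is among quantum methods. For many degrees of freedom, the gap and the state preparation are hypotheses of Theorem~\ref{thm:many}.

A natural next step is to test steps 2--5 of the algorithm on two or three qubits. Superpotentials with several competing instantons will need more work, since they have several nearly degenerate doublets. For the Wess--Zumino model, Witten's conjugation acts in the zero-momentum sector~\cite{Witten82}, whereas the lattice Hamiltonian of Ref.~\cite{SC24} retains only one real supercharge. A regulator that preserves continuous translations therefore looks like the appropriate starting point.

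\appendix

\section{Uniform bounds on the ground state}\label{app:uniform}

Here we prove Lemma~\ref{lem:uniform}. Put $u=U-2\ve$, so that $\psi''=u\psi$. Also put $P(y)=y+\la y^k$ and $\rho(r)=r+\la r^k$, so that $\Phi(r)=r\rho(r)$.

\paragraph{Bounds on the potential.}
We claim that $U\ge-C$ and $|\ve|\le C$, and that there are absolute constants $R$ and $c_1$ with
\begin{equation}\label{eq:ubounds}
u(y)\ge c_1\left(1+P(y)^2\right)\quad(|y|\ge R),\qquad |u(z)|\le C\left(1+\rho(|z|)\right)^2\quad(z\in\mathbb C).
\end{equation}
Once $U\ge-C$ is known, a Gaussian trial state gives $|\ve|\le C$. The second inequality is then immediate from the normal forms.

In cases (b) and (c) we have $U\ge c\,\rho(|y|)^2-C$, which gives the remaining claims. For (b) this follows by treating $\la=1$ and $\alpha=\frac12$ separately. For (c), either $\alpha\ge\frac12$ or $\la\ge\frac14$, so $|\alpha y+\la y^3|\ge\rho(|y|)/5$ when $|y|\ge1$. The term $3\la y^2$ is absorbed using $\rho^2\ge2\la y^4$.

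In case (a), $P=w'$ and $w''^2=1+4\la P$. Hence $U\ge P^2-2|P|-1\ge-2$. Also $0\le2\ve\le3\la^2/4$. It follows that $u\ge(1+P^2)/4$ wherever $|P|\ge4$. For $|y|\ge16$ we do have $|P|\ge4$, unless $\la\le\frac18$ and $y\le-1/(2\la)$.

In that remaining region $w''\le0$, so $U=P^2+|w''|$. If $|P|<1$, then $w''^2\ge\frac12$. Thus $U\ge(1+P^2)/2$ throughout the region, and again $u\ge(1+P^2)/4$. This proves \eq{eq:ubounds}.

\paragraph{Decay on the real line.}
We use Agmon's method~\cite{Agmon}. For bounded Lipschitz $G$, integration by parts gives
\[
\int\left[(e^G\psi)'\right]^2+\int(u-G'^2)\,e^{2G}\psi^2=0 .
\]
Take $G=0$ on $[-R,R]$. Outside this interval, let $G$ be $\sqrt{c_1/2}$ times the integral of $|P|$ from the nearer endpoint, capped at a value that we then send to infinity. This gives
\[
c_1\int_{|y|\ge R}e^{2G}\psi^2\le\int_{|y|\le R}|u|\psi^2\le C .
\]
All norms on polynomials of degree at most three are equivalent. After rescaling to $[0,1]$, this gives $\int_0^r|P(\pm y)|\,dy\ge c\,\Phi(r)$. Therefore
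\begin{equation}\label{eq:agmon}
\big\|e^{c\,\Phi(|y|)}\psi\big\|\le C .
\end{equation}
Since $U\ge-C$, we also have $\|\psi'\|\le C$. For $y\ge0$, use $\psi(y)^2\le2\int_y^\infty|\psi\psi'|$ and $\psi'(y)=-\int_y^\infty u\psi$, and argue symmetrically for $y\le0$. With a smaller $c$, we obtain
\[
|\psi(y)|+|\psi'(y)|\le Ce^{-c\,\Phi(|y|)} .
\]

\paragraph{Proof of (iii).}
The function $\psi$ is entire because it solves a linear equation with polynomial coefficients. Put $s=1+\rho(|y|+|v|)$. Along the segment from $y$ to $y+iv$, the vector $(\psi,\psi'/s)$ solves a linear system whose matrix has norm at most $Cs$. Gronwall's inequality gives
\[
|\psi(y+iv)|\le C\exp\left[-c\,\Phi(|y|)+C|v|s\right].
\]
For $0<\vartheta\le1$, treating $|v|\le\vartheta|y|$ and $|v|>\vartheta|y|$ separately shows that
\[
|v|\,\rho(|y|)\le\vartheta\,\Phi(|y|)+\vartheta^{-3}\Phi(|v|).
\]
Moreover, $|v|s\le C[1+|v|\rho(|y|)+\Phi(|v|)]$. A small absolute $\vartheta$ now proves (iii).

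\paragraph{Proof of (i) and (ii).}
Suppose the gap tends to zero along a sequence of operators $h$. The second eigenfunctions $\psi_1$ solve $\psi_1''=(u-o(1))\psi_1$, so they also eventually satisfy \eq{eq:agmon} and $\|\psi_1'\|\le C$. The coefficients of $u$ are bounded. Along a subsequence, then, $u$ converges to a polynomial $u_\infty$, while $\psi$ and $\psi_1$ converge in $L^2$ and locally uniformly.

The limits are orthonormal $H^1$ solutions of $\chi''=u_\infty\chi$. Their Wronskian is constant and integrable, so it vanishes. The limits are therefore proportional, which is a contradiction. This proves (i).

If (ii) failed, the same compactness would give a normalized solution $\chi\ge0$ with a zero in $[-1,1]$. At that point $\chi'=0$ too, which forces $\chi\equiv0$.

\paragraph{Lower bound on $E_+$.}
In case (c), $\alpha+\la\ge\frac34$. So $H_+/\nu\ge\frac12\left(-\partial_y^2+\frac9{16}\mathbf 1_{|y|\ge1}\right)\ge c$.

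In case (b), $E_+/\nu=\ve+\alpha^2/(8\la^2)$ is positive and continuous on the two segments $\{\la=1,\ |\alpha|\le\frac12\}$ and $\{\alpha=\frac12,\ 0<\la\le1\}$. It diverges as $\la\to0$, and so it has a positive infimum. \qed

\section{The effects of the bosonic cutoff}\label{app:cutoff}

Here we prove Lemma~\ref{lem:cutoff}. Set $X=\sqrt{n/\omega}$. When $\omega=\omega_n$,
\[
\Phi(X)/n=\omega^{-1}+(1-\omega^{-1})^{(k+1)/2}\in[\tfrac34,1].
\]
Hence $n/6\le\Phi(X)\le4n$ for every allowed $\omega$.

The annihilation operator is $a=(2\omega)^{-1/2}e^{-\omega y^2/2}\,\partial_y\,e^{\omega y^2/2}$, so Cauchy's formula gives
\[
a^n\psi(y)=(2\omega)^{-n/2}\,\frac{n!}{2\pi i}\oint_{|z|=X}e^{\omega yz+\omega z^2/2}\,\psi(y+z)\,\frac{dz}{z^{n+1}} .
\]
On the contour, the exponential is at most $e^{n|y|/X+n/2}$ in modulus. Lemma~\ref{lem:uniform}(iii) and the inequality $\Phi(r+s)\le8\Phi(r)+8\Phi(s)$ give $|\psi(y+z)|\le C^ne^{-c\,\Phi(|y|)}$.

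For $|y|\ge X$ we have $\Phi(|y|)\ge(n/6)(y/X)^2$. Therefore $n|y|/X-\frac c2\Phi(|y|)\le Cn$ for all $y$. Using $\omega X^2=n$, we find
\[
|a^n\psi(y)|\le C^n\,n!\,(2n)^{-n/2}e^{-cy^2/2},\qquad\text{and so}\qquad\|a^n\psi\|^2\le(C_1n)^n
\]
for an absolute constant $C_1\ge1$.

Let $\psi_{(j)}$ be the Fock coefficients of $\psi$. Then $\|a^n\psi\|^2=\sum_{j\ge n}|\psi_{(j)}|^2\,j!/(j-n)!$, and $j!/(j-n)!\ge(j/2)^n$ for $j\ge2n$. With $C_0=2e^2C_1$ and $n\ge3$,
\begin{equation}\label{eq:tail}
\sum_{j\ge\La}j^3|\psi_{(j)}|^2\le\La^3\left(\frac{2C_1n}{\La}\right)^n\le\La^3e^{-2n}.
\end{equation}

The coefficients of $U$ are bounded, its degree is at most six, and $1\le\omega\le\La$. As quadratic forms, therefore,
\[
-C\le h\le C\left[\omega(a^\dag a+1)+(a^\dag a+1)^3\right].
\]
This gives $\|h_\La\|\le C\La^3$. Since $(h-\ve)\psi=0$, it also gives, with \eq{eq:tail},
\[
\braket{\Pi\psi|(h-\ve)|\Pi\psi}=\braket{(1-\Pi)\psi|(h-\ve)|(1-\Pi)\psi}\le C\La^4e^{-2n}.
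\]
For $n\ge n_0$ we conclude that $0\le\ve_\La-\ve\le\gamma e^{-n}/2$.

By the min--max principle, the second eigenvalue of $h_\La$ is at least $\ve+\gamma$, which gives the gap. The gap of $h$ gives $\|v_\La-\psi\|^2\le2(\ve_\La-\ve)/\gamma\le e^{-n}$. Finally, $\psi>0$ and Lemma~\ref{lem:uniform}(ii) imply $\braket{0|\psi}\ge c\,\omega^{-1/4}$. Hence $\braket{0|v_\La}\ge1/\La$ after enlarging $n_0$. \qed

\section{Four-gate circuits}\label{app:four}

\paragraph{AHO at unit couplings.}
Let $x=\sqrt7\,q$, and let $\He_j$ be the monic Hermite polynomials, with $\ev{\He_j^2}=j!$ in the standard normal distribution. Two qubits encode the levels $0,2,4,6$. Take the state $F(x)e^{-x^2/4}$, with
\[
F=5000+960\,\He_2+20\,\He_4-3\,\He_6 .
\]
Applying $A$ gives $7^{-3/2}K(x)e^{-x^2/4}$, where
\[
K=49F'+\left(x^3-\tfrac{35}2x\right)F=-20\,\He_1-40\,\He_3+19\,\He_5+\tfrac{19}2\,\He_7-3\,\He_9 .
\]
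The energy is
\[
\frac{\ev{K^2}}{686\,\ev{F^2}}=\frac{3\,774\,100}{686\times26\,859\,280}<0.000205 .
\]

\paragraph{DW at unit couplings.}
Let $s=q+\frac14$, and let $T_j$ be the monic Hermite polynomials for variance $\frac15$, with $\ev{T_j^2}=j!/5^j$. Take the state $F(s)e^{-5s^2/4}$, with
\[
F=1+0.14\,T_1+0.4\,T_2-0.07\,T_3 .
\]
Applying $A$ replaces $F$ by $K=F'+(s^2-2s+\frac{13}{16})F$. Its coefficients on $T_0,\dots,T_5$ are exactly
\[
1.1285,\quad-1.33905,\quad1.319,\quad-0.814875,\quad0.54,\quad-0.07 .
\]
Thus $\ev{K^2}<1.814563$ and $\ev{F^2}=1.0169552$, and the energy $\ev{K^2}/(2\ev{F^2})$ is below $0.89216$.

\paragraph{DW at weak coupling.}
We use the known one-instanton limit $\ve(\la)\,e^{1/(3\la^2)}\to1/(2\pi)$ as $\la\to0$~\cite{SvH,JZJ}, which Theorem~\ref{thm:main} does not need. With it, \eq{eq:master} becomes
\begin{equation}\label{eq:weak}
E_0=\frac{\nu}{2\pi}\exp\left[-\frac1{3\la^2}-\int_0^\la f(\la')\,\frac{d\la'}{\la'}\right].
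\end{equation}
We show that replacing $f$ by $f_4$, its value for $\La=4$ and $\omega=1$, changes the result by a factor $1+O(\la^4)$.

Define $\chi_j=e_0\sum_{i\le j}(-\la y^3/3)^i/i!$. Then $(\partial_y+w')\chi_j$ is $\la^{j+1}e_0$ times a fixed polynomial. The gap therefore gives $\psi=\chi_3/\|\chi_3\|+O(\la^4)$, and Gaussian moments give
\[
\ev w=\tfrac14+\tfrac5{24}\la^2+O(\la^4),\qquad f=\tfrac53\la^2+O(\la^4).
\]
As a check, \eq{eq:weak} then reproduces the known correction factor $1-\frac56\la^2$~\cite{JZJ}.

For the four-level problem, $(1-\Pi)\chi_2=O(\la^2)$, and $\Pi h(1-\Pi)=O(\la)$. Hence $h_4\Pi\chi_2=O(\la^3)$, so that $v_4=\Pi\chi_2/\|\Pi\chi_2\|+O(\la^3)$. Since $(1-\Pi)we_0=0$, projecting $\chi_2$ changes $\ev w$ only by $O(\la^3)$. Thus $f_4=\frac53\la^2+O(\la^3)$. The function $f_4$ is analytic near $\la=0$, and it is even by the symmetry $(y,\la)\mapsto(-y,-\la)$. Therefore $f_4-f=O(\la^4)$, which proves the claim.

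\begin{thebibliography}{99}
\bibitem{Witten81} E.~Witten, ``Dynamical breaking of supersymmetry'', Nucl.\ Phys.\ B 188 (1981) 513.
\bibitem{Witten82} E.~Witten, ``Constraints on supersymmetry breaking'', Nucl.\ Phys.\ B 202 (1982) 253.
\bibitem{CS21} C.~Culver and D.~Schaich, ``Quantum computing for lattice supersymmetry'', arXiv:2112.07651.
\bibitem{SC24} D.~Schaich and C.~Culver, ``Exploring lattice supersymmetry with variational quantum deflation'', arXiv:2410.11514.
\bibitem{MS24} E.~Mendicelli and D.~Schaich, ``Towards quantum simulation of lower-dimensional supersymmetric lattice models'', arXiv:2411.15083.
\bibitem{KMS} J.~Kerfoot, E.~Mendicelli and D.~Schaich, ``Quantum variational methods for supersymmetric quantum mechanics'', arXiv:2510.26506.
\bibitem{KSM26} J.~Kerfoot, D.~Schaich and E.~Mendicelli, ``Simulating supersymmetric quantum mechanics using variational quantum algorithms'', arXiv:2603.18749.
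\bibitem{RS} D.~B.~Ray and I.~M.~Singer, ``R-torsion and the Laplacian on Riemannian manifolds'', Adv.\ Math.\ 7 (1971) 145.
\bibitem{BL} D.~Burghelea and Y.~Lee, ``Virtually small spectral package of a Riemannian manifold'', arXiv:2005.04700.
\bibitem{MWA} E.~M\'atyus, D.~J.~Wales and S.~C.~Althorpe, ``Quantum tunneling splittings from path-integral molecular dynamics'', J.\ Chem.\ Phys.\ 144 (2016) 114108.
\bibitem{Huang} P.-W.~Huang et al., ``Fullqubit alchemist: Quantum algorithm for alchemical free energy calculations'', arXiv:2508.16719.
\bibitem{Mazzola} G.~Mazzola, ``Sampling, rates, and reaction currents through reverse stochastic quantization on quantum computers'', arXiv:2108.11410.
\bibitem{Leng} J.~Leng, Z.~Ding, Z.~Chen and L.~Lin, ``Operator-level quantum acceleration of non-logconcave sampling'', arXiv:2505.05301.
\bibitem{Boyd} J.~P.~Boyd, ``Asymptotic coefficients of Hermite function series'', J.\ Comput.\ Phys.\ 54 (1984) 382.
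\bibitem{Tang} T.~Tang, ``The Hermite spectral method for Gaussian-type functions'', SIAM J.\ Sci.\ Comput.\ 14 (1993) 594.
\bibitem{HP} M.~Hardt and E.~Price, ``The noisy power method: A meta algorithm with applications'', Advances in Neural Information Processing Systems 27 (2014).
\bibitem{Hanada} M.~Hanada, S.~Matsuura, E.~Mendicelli and E.~Rinaldi, ``Exponential improvement in quantum simulations of bosons'', arXiv:2505.02553.
\bibitem{Peruzzo} A.~Peruzzo et al., ``A variational eigenvalue solver on a photonic quantum processor'', Nature Commun.\ 5 (2014) 4213.
\bibitem{Mottonen} M.~M\"ott\"onen, J.~J.~Vartiainen, V.~Bergholm and M.~M.~Salomaa, ``Transformation of quantum states using uniformly controlled rotations'', Quantum Inf.\ Comput.\ 5 (2005) 467.
\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, Springer (1966), Chapter VII.
\bibitem{DGF} A.~Deshpande, A.~V.~Gorshkov and B.~Fefferman, ``The importance of the spectral gap in estimating ground-state energies'', arXiv:2007.11582.
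\bibitem{Agmon} S.~Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton University Press (1982).
\bibitem{SvH} P.~Salomonson and J.~W.~van Holten, ``Fermionic coordinates and supersymmetry in quantum mechanics'', Nucl.\ Phys.\ B 196 (1982) 509.
\bibitem{JZJ} U.~D.~Jentschura and J.~Zinn-Justin, ``Instantons in quantum mechanics and resurgent expansions'', arXiv:hep-ph/0405279.
\end{thebibliography}

\end{document}
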